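\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{times}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\op}{\mathrm{op}}

\title{A scalar proof of off-diagonal matrix extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the off-diagonal extrapolation
theorem of Cruz-Uribe and \c{S}irin~\cite{CS} for matrix Muckenhoupt
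bases.  The proof uses no convex-set valued functions: we apply the
classical Rubio de Francia algorithm once, to a scalar function, and
finish with H\"older's inequality.  The endpoint exponents need no
separate treatment.  For the basis of cubes the argument improves the
known constant and contains the sharp extrapolation theorem of Bownik
and Cruz-Uribe~\cite{BCU}.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that Rubio de Francia extrapolation for matrix
weights can be proved with scalar tools.  We begin with the definitions
and the known results; the survey~\cite{CU} gives a much fuller account.
By a matrix weight we mean a measurable function $W$ on $\R^n$ whose
values are, almost everywhere, real, symmetric, positive definite
$d\times d$ matrices.  The weighted norm of $f:\R^n\to\R^d$ is
$\|Wf\|_p$, the norm of $|Wf|$ in $L^p(\R^n)$.  For $1<p<\infty$, the
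class $\A_p$ consists of the matrix weights with
\[
 [W]_{\A_p}=\sup_Q\bigg(\fint_Q\bigg(\fint_Q
 |W(x)W^{-1}(y)|_{\op}^{p'}\,dy\bigg)^{\frac{p}{p'}}dx\bigg)^{\frac1p}
 <\infty,
\]
where $Q$ runs over the axis-parallel cubes.  The endpoint classes are
defined by the finiteness of
\[
 [W]_{\A_\infty}=\sup_Q\operatorname*{ess\,sup}_{x\in Q}
 \fint_Q|W(x)W^{-1}(y)|_{\op}\,dy,
 \qquad
 [W]_{\A_1}=[W^{-1}]_{\A_\infty}.
\]

For scalar weights, extrapolation is due to Rubio de Francia~\cite{RdF},
and its off-diagonal form to Harboure, Mac\'ias and Segovia~\cite{HMS}.
The matrix version of the first theorem was proved by Bownik and
Cruz-Uribe~\cite{BCU}, and that of the second by Cruz-Uribe and
\c{S}irin~\cite{CS}.  Our theorems use the following exponents:
\begin{equation}\label{eqn:exponents}
\begin{gathered}
 1\le s<\infty,\qquad 1\le p_0\le q_0\le\infty,\qquad 1<p\le q<\infty,\\
 \frac1p-\frac1q=\frac1{p_0}-\frac1{q_0}=\frac1{s'},\qquad
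 r=\frac qs,\qquad r_0=\frac{q_0}{s}.
\end{gathered}
\end{equation}
Since $\frac sq+\frac s{p'}=\frac s{q_0}+\frac s{p_0'}=1$, we have
$1<r<\infty$ and $1\le r_0\le\infty$, with $r'=p'/s$ and $r_0'=p_0'/s$.
Throughout, $T$ is a map taking measurable $\R^d$-valued functions to
measurable $\R^d$-valued functions, and inequalities for $T$ are meant
for all $f$ in its domain.  We do not need $T$ to be sublinear.  For
cubes we prove the following.

\begin{theorem}\label{thm:cubes}
Fix exponents as in~\eqref{eqn:exponents} and a positive increasing
function $N$.  If
\[
 \|W_0Tf\|_{q_0}\le N\big([W_0^s]_{\A_{r_0}}\big)\|W_0f\|_{p_0}
\]
whenever $W_0^s\in\A_{r_0}$, then, whenever $W^s\in\A_r$,
\[
 \|WTf\|_q\le 9\cdot4^{\max\{r,r'\}}\,
 N\Big(C(n,d,r,r_0)
 [W^s]_{\A_r}^{\max\{\frac{r}{r_0},\frac{r'}{r_0'}\}}\Big)\|Wf\|_p .
\]
\end{theorem}

\begin{remark}
With the sum $\frac r{r_0}+\frac{r'}{r_0'}$ in place of the maximum,
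this is \cite[Theorem~1.2]{CS}.  The maximum is the exponent obtained
in~\cite{BCU} when $s=1$, and by Lacey, Moen, P\'erez and
Torres~\cite{LMPT} when $d=1$.  Thus Theorem~\ref{thm:cubes} removes the
loss noted in \cite[Remark~1.3]{CS}.
\end{remark}

The main theorem of~\cite{CS} concerns an arbitrary basis $\B$, that is,
a collection of open sets in $\R^n$ of positive, finite measure.  The
classes $\A_{p,\B}$ are defined as above, with the sets $B\in\B$ in the
role of the cubes.  The associated Christ--Goldberg maximal operator is
\[
 M_{W,\B}f(x)=\sup_{B\in\B}\,\chi_B(x)\fint_B|W(x)W^{-1}(y)f(y)|\,dy .
\]

\begin{definition}\label{defn:basis}
We call $\B$ a matrix Muckenhoupt basis if for each $1<p<\infty$ there
is a positive increasing function $K_p$ such that
\[
 \|M_{W,\B}f\|_p\le K_p\big([W]_{\A_{p,\B}}\big)\|f\|_p,
 \qquad W\in\A_{p,\B},\quad f\in L^p(\R^n,\R^d).
\]
\end{definition}

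\begin{remark}\label{remark:examples}
This is \cite[Definition~1.5]{CS}.  (The display there carries extra
factors $W(x)$, but $K_p$ is used as a bound for
$M_{W,\B}:L^p(\R^n,\R^d)\to L^p(\R^n)$, as it is here.)  By a theorem of
Isralowitz and Moen \cite[Theorem~1.3]{IM}, the cubes form such a basis,
with $K_p(t)=C(n,d,p)\,t^{p'}$.  The multiparameter bases are further
examples~\cite{Vuo,CS}.
\end{remark}

Our goal is a simple proof of the next result.  It is
\cite[Theorem~1.10]{CS}, with explicit values for the constants left
unspecified there.

\begin{theorem}\label{thm:main}
Let $\B$ be a matrix Muckenhoupt basis.  Fix exponents as
in~\eqref{eqn:exponents} and a positive increasing function $N$.  If
\[
 \|W_0Tf\|_{q_0}\le N\big([W_0^s]_{\A_{r_0,\B}}\big)\|W_0f\|_{p_0}
\]
whenever $W_0^s\in\A_{r_0,\B}$, then $\|WTf\|_q\le C_W\|Wf\|_p$ whenever
$W^s\in\A_{r,\B}$, where
\begin{equation}\label{eqn:constant}
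 C_W=9\cdot4^{\max\{r,r'\}}\,
 N\Big(2d^2\,K_{r'}\big([W^{-s}]_{\A_{r',\B}}\big)^{\frac1{r_0}}
 K_r\big([W^s]_{\A_{r,\B}}\big)^{\frac1{r_0'}}\Big).
\end{equation}
\end{theorem}

The usual obstacle to matrix extrapolation is that $M_{W,\B}$ maps
vector functions to scalar functions, and so cannot be iterated.  Bownik
and Cruz-Uribe overcame this by constructing a maximal operator on
convex-set valued functions.  The later extrapolation theorems for these
weights that we know of all rest on that operator.  They include those
of Vuorinen~\cite{Vuo}, of Kakaroumpas, Nguyen and Vardakis~\cite{KNV},
of Nieraeth~\cite{Nie}, and of~\cite{CS}.  Hong and Yin~\cite{HY}, who
work with different weighted spaces, use noncommutative maximal
inequalities instead.  In particular, the proof of
Theorem~\ref{thm:main} in~\cite{CS} requires the Aumann integral,
weighted bounds for the convex-set valued maximal operator, exhausting
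operators, a set-valued iteration algorithm, the class
$\A_1^{\mathcal K}$ and its relation to $\A_1$, reducing operators, and
a reverse factorization theorem.  It then runs two iterations, and
treats $p_0=1$ and $q_0=\infty$ separately.

None of this is needed.  We iterate the operator
\[
 \varphi\longmapsto\sum_{i=1}^dM_{W^s,\B}(\varphi e_i),
\]
which maps scalar functions to scalar functions.  One iteration produces
a scalar function $u$, and we apply the hypothesis to
$W_0=u^{1/q_0-1/q}W$.  Both the condition $W_0^s\in\A_{r_0,\B}$ and the
final norm inequality then come from H\"older's inequality.  The only
structural facts about matrix weights that we use are contained in one
lemma, which we prove.  The proof of Theorem~\ref{thm:main} therefore
quotes no result from weighted theory.

The argument owes several things to earlier work.  In~\cite{BCU,CS} the
auxiliary weight already turns out to be a scalar multiple of $W$, and
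our starting point is that the multiplier can be constructed directly.
The iteration is that of Rubio de Francia.  Modifying the weight by a
power of a single majorant, and estimating the result by H\"older's
inequality, is the scheme of Duoandikoetxea's scalar proof~\cite{Duo}.
Building the majorant from both sides of the desired inequality is a
device from Cruz-Uribe, Martell and P\'erez~\cite{CMP}, also used
in~\cite{CS}.  In a similar spirit, Bu, Chen, Hyt\"onen, Yang and
Yuan~\cite{BCHYY} recently reproved the maximal theorem of~\cite{Vuo}
by a method that does not depend on convexity.

The paper has three further sections.  Section~\ref{section:duality}
contains the lemma on matrix weights, and
Section~\ref{section:iteration} the construction of $u$.  In
Section~\ref{section:proof} we prove Theorem~\ref{thm:main} in the more
general setting of extrapolation pairs, and obtain
Theorem~\ref{thm:cubes} from the same estimate.

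We use the following notation.  The standard basis of $\R^d$ is
$e_1,\dots,e_d$, the Euclidean norm is $|\cdot|$, and the operator norm
of a matrix is $|\cdot|_{\op}$.  We write $\|\cdot\|_{r,B}$ for the norm
in $L^r(B,dx/|B|)$, and we set $1/\infty=0$.  From now on the basis $\B$
is fixed, and we abbreviate $[V]_{\A_{r,\B}}$ to $[V]_r$ and $M_{V,\B}$
to $M_V$.  The norm of $M_V:L^r(\R^n,\R^d)\to L^r(\R^n)$ is $\|M_V\|_r$.

\section{Duality for matrix Muckenhoupt weights}
\label{section:duality}

In this section we compare $[V]_r$, $[V^{-1}]_{r'}$ and $\|M_V\|_r$.
Given a matrix weight $V$, let
\[
 k_V(x,y)=|V(x)V^{-1}(y)|_{\op}.
\]
For $1<r\le\infty$, we compute $[V]_r$ by taking the norm
$\|\cdot\|_{r',B}$ of $k_V$ in $y$, then the norm $\|\cdot\|_{r,B}$ in
$x$, and then the supremum over $B$.  Transposition gives
$k_{V^{-1}}(y,x)=k_V(x,y)$.  Hence, for $1<r<\infty$, taking the same
two norms in the opposite order gives $[V^{-1}]_{r'}$.

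Apart from the value of the constant, the following lemma is well known;
see~\cite{Gol,Rou,BCU}.  It is usually proved with reducing operators.
Auerbach's classical choice of basis gives a direct argument.

\begin{lemma}\label{lemma:duality}
If $1<r<\infty$ and $V\in\A_{r,\B}$, then $V^{-1}\in\A_{r',\B}$ and
\[
 \max\big\{[V]_r,[V^{-1}]_{r'}\big\}\le d\,m,
 \qquad\text{where } m=\min\big\{[V]_r,\|M_V\|_r\big\}.
\]
\end{lemma}

\begin{proof}
Fix $B\in\B$.  For almost every $x\in B$ we have
$k_V(x,\cdot)\in L^{r'}(B)$ and
$|V^{-1}(y)|_{\op}\le|V^{-1}(x)|_{\op}\,k_V(x,y)$.  Hence
$\rho(v)=\|V^{-1}v\|_{r',B}$ is finite, and so is a norm on $\R^d$.
Choose $v_1,\dots,v_d$ to maximize $|\det(v_1,\dots,v_d)|$ subject to
$\rho(v_i)=1$, and let $w_1,\dots,w_d$ be the dual basis.  By Cramer's
rule and maximality, $|\langle v,w_i\rangle|\le\rho(v)$ for all
$v\in\R^d$.

Thus $V^{-1}v\mapsto\langle v,w_i\rangle$ is a functional of norm at
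most $1$ on a subspace of $L^{r'}(B,dy/|B|;\R^d)$.  By the Hahn--Banach
theorem it is represented by a function $f_i$, which we extend by zero
outside $B$, with $\|f_i\|_{r,B}\le1$.  In other words,
$w_i=\fint_BV^{-1}(y)f_i(y)\,dy$.  For almost every $x\in B$,
\[
 |V(x)w_i|\le\fint_B|V(x)V^{-1}(y)f_i(y)|\,dy
 \le\min\big\{\|k_V(x,\cdot)\|_{r',B},\,M_Vf_i(x)\big\},
\]
and so $\|Vw_i\|_{r,B}\le m$.  Finally, inserting the identity matrix
$\sum_iw_iv_i^t$ between $V(x)$ and $V^{-1}(y)$ gives
\[
 k_V(x,y)\le\sum_{i=1}^d|V(x)w_i|\,|V^{-1}(y)v_i| .
\]
Take the norms $\|\cdot\|_{r,B}$ in $x$ and $\|\cdot\|_{r',B}$ in $y$.
In either order, each term on the right contributes at most $m$.
\end{proof}

In particular,
\begin{equation}\label{eqn:duality}
 [V^{-1}]_{t'}\le d\,[V]_t,\qquad 1\le t\le\infty,
\end{equation}
since for $t=1$ and $t=\infty$ the two characteristics are equal by
definition.

\begin{remark}
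The function $M_Vf$ is measurable even if $\B$ is uncountable.  Indeed,
since $B$ is open, Fatou's lemma shows that
$(x,A)\mapsto\chi_B(x)\fint_B|AV^{-1}(y)f(y)|\,dy$ is lower
semicontinuous in the point $x$ and the matrix $A$.  So is the supremum
over $B$, and $M_Vf(x)$ is the value of this supremum at $(x,V(x))$.
\end{remark}

\section{A scalar iteration operator}
\label{section:iteration}

In this section we show that a weight in $\A_{r,\B}$ can be moved into
any other class $\A_{r_0,\B}$ by a scalar factor adapted to a given
integrable function.

\begin{prop}\label{prop:shift}
Let $\B$ be a matrix Muckenhoupt basis, $1<r<\infty$,
$1\le r_0\le\infty$, and $V\in\A_{r,\B}$.  Set $K=K_r([V]_r)$ and
$K'=K_{r'}([V^{-1}]_{r'})$.  For every strictly positive
$h\in L^1(\R^n)$ there is a function $u\ge h$, with
$\|u\|_1\le2^{\max\{r,r'\}}\|h\|_1$, such that the matrix weight
$V_0=u^{\frac1{r_0}-\frac1r}V$ satisfies
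\begin{equation}\label{eqn:sharp}
 [V_0]_{r_0}\le
 \begin{cases}
  [V]_r^{r/r_0}\,(2dK)^{1-r/r_0}, & r_0\ge r,\\[4pt]
  d\,[V^{-1}]_{r'}^{r'/r_0'}\,(2dK')^{1-r'/r_0'}, & r_0<r.
 \end{cases}
\end{equation}
In both cases,
\begin{equation}\label{eqn:symmetric}
 [V_0]_{r_0}\le2d^2\,(K')^{\frac1{r_0}}K^{\frac1{r_0'}}.
\end{equation}
\end{prop}

\begin{proof}
Assume first that $r_0\ge r$.  For scalar functions $\varphi\ge0$ define
\[
 S\varphi=\sum_{i=1}^dM_V(\varphi e_i).
\]
Then $S$ is positively homogeneous and countably subadditive, and
$\|S\varphi\|_r\le dK\|\varphi\|_r$.  Therefore the function
\[
 a=\sum_{j=0}^\infty\frac{S^j(h^{1/r})}{(2dK)^j}
\]
satisfies $a\ge h^{1/r}$, $\|a\|_r\le2\|h\|_1^{1/r}$, and $Sa\le2dKa$.
In particular, $0<a<\infty$ almost everywhere.  Since
$|A|_{\op}\le\sum_i|Ae_i|$ for every matrix $A$, for each $B\in\B$ and
almost every $x\in B$ we have
\begin{equation}\label{eqn:majorant}
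 \fint_Bk_V(x,y)\frac{a(y)}{a(x)}\,dy\le\frac{Sa(x)}{a(x)}\le2dK .
\end{equation}

Let $u=a^r$ and $\theta=1-r/r_0\in[0,1]$.  Then $u\ge h$,
$\|u\|_1\le2^r\|h\|_1$, and $V_0=a^{-\theta}V$.  Because $a$ is scalar,
\[
 k_{V_0}(x,y)
 =k_V(x,y)^{1-\theta}\Big(k_V(x,y)\frac{a(y)}{a(x)}\Big)^{\theta}.
\]
Since $\frac1{r_0'}=\frac{1-\theta}{r'}+\theta$, H\"older's inequality
in $y$ and~\eqref{eqn:majorant} give
\[
 \|k_{V_0}(x,\cdot)\|_{r_0',B}
 \le\|k_V(x,\cdot)\|_{r',B}^{r/r_0}\,(2dK)^{\theta}.
\]
Taking the norm $\|\cdot\|_{r_0,B}$ in $x$ and the supremum over $B$
proves the first line of~\eqref{eqn:sharp}.  Moreover,
Lemma~\ref{lemma:duality}, applied to $V$ and to $V^{-1}$, gives
$[V]_r\le dK$ and $[V]_r\le dK'$.  Hence $[V]_r^r\le dK'(dK)^{r-1}$, and
the first line of~\eqref{eqn:sharp} yields~\eqref{eqn:symmetric} with
$2d$ in place of $2d^2$.

If $r_0<r$, then $r_0'>r'$, and we apply the case just proved to
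$V^{-1}$, $r'$ and $r_0'$.  This interchanges $K$ and $K'$.  It produces
$u\ge h$ with $\|u\|_1\le2^{r'}\|h\|_1$, together with bounds for the
$\A_{r_0',\B}$ characteristic of
\[
 u^{\frac1{r_0'}-\frac1{r'}}V^{-1}=V_0^{-1}.
\]
By~\eqref{eqn:duality}, $[V_0]_{r_0}\le d\,[V_0^{-1}]_{r_0'}$, so these
bounds give \eqref{eqn:sharp} and~\eqref{eqn:symmetric}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}

We first prove the version of Theorem~\ref{thm:main} for extrapolation
pairs, which is \cite[Theorem~4.1]{CS}.  Let $\F$ be a family of pairs
$(f,g)$ of measurable $\R^d$-valued functions, neither of which vanishes
almost everywhere.  Following the usual convention, an inequality for
$(f,g)\in\F$ is asserted only for those pairs that make its left side
finite.

\begin{theorem}\label{thm:pairs}
Let $\B$ be a matrix Muckenhoupt basis.  Fix exponents as
in~\eqref{eqn:exponents} and a positive increasing function $N$.
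Suppose that, whenever $W_0^s\in\A_{r_0,\B}$,
\begin{equation}\label{eqn:hypothesis}
 \|W_0f\|_{q_0}\le N\big([W_0^s]_{r_0}\big)\|W_0g\|_{p_0},
 \qquad(f,g)\in\F .
\end{equation}
Then, whenever $W^s\in\A_{r,\B}$, and with $C_W$ as
in~\eqref{eqn:constant},
\[
 \|Wf\|_q\le C_W\|Wg\|_p,\qquad(f,g)\in\F .
\]
\end{theorem}

\begin{proof}
Fix $W$ and $(f,g)$, and let $\alpha=\|Wf\|_q$ and $\beta=\|Wg\|_p$.
Both are positive, $\alpha$ is finite by our convention, and we may
assume that $\beta$ is finite.  The function
\[
 h(x)=\frac{|W(x)f(x)|^q}{\alpha^q}+\frac{|W(x)g(x)|^p}{\beta^p}
 +e^{-\pi|x|^2}
\]
is strictly positive and has integral $3$.  Apply
Proposition~\ref{prop:shift} to $h$ and $V=W^s$.  We get $u\ge h$ with
$\|u\|_1\le L$, where $L=3\cdot2^{\max\{r,r'\}}$.  Define
\[
 W_0=u^{\frac1{q_0}-\frac1q}W=u^{\frac1{p_0}-\frac1p}W,
\]
so that $W_0^s=V_0\in\A_{r_0,\B}$.  Since $|Wf|\le\alpha u^{1/q}$ and
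$|Wg|\le\beta u^{1/p}$, we have $|W_0f|\le\alpha u^{1/q_0}$ and
$|W_0g|\le\beta u^{1/p_0}$.  Hence
\[
 \|W_0f\|_{q_0}<\infty,\qquad\|W_0g\|_{p_0}\le L^{\frac1{p_0}}\beta .
\]
We may therefore use~\eqref{eqn:hypothesis}.  Together with H\"older's
inequality it gives
\begin{multline*}
 \alpha=\int_{\R^n}|Wf|\Big(\frac{|Wf|}{\alpha}\Big)^{q-1}dx
 \le\int_{\R^n}|Wf|\,u^{\frac1{q'}}\,dx
 =\int_{\R^n}|W_0f|\,u^{\frac1{q_0'}}\,dx\\
 \le L^{\frac1{q_0'}}\|W_0f\|_{q_0}
 \le L^{\frac1{q_0'}+\frac1{p_0}}N\big([V_0]_{r_0}\big)\,\beta .
\end{multline*}
Every step remains valid when $p_0$ or $q_0$ equals $1$ or $\infty$.
The exponent of $L$ is at most $2$, so
\begin{equation}\label{eqn:final}
 \|Wf\|_q\le9\cdot4^{\max\{r,r'\}}\,N\big([V_0]_{r_0}\big)\|Wg\|_p .
\end{equation}
Since $N$ is increasing, the theorem follows from~\eqref{eqn:symmetric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
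Let $\F$ consist of the pairs $(\chi_ETf,f)$, where $f$ is in the domain
of $T$, $E$ is measurable, and $\chi_ETf$ does not vanish almost
everywhere.  By the hypothesis with $W_0$ the identity matrix, $f$ then
does not vanish almost everywhere either.  This family
satisfies~\eqref{eqn:hypothesis}.  Given $W$ and $f$, let
\[
 E_j=\{x:|x|\le j,\ |W(x)Tf(x)|\le j\}.
\]
Then $\|\chi_{E_j}WTf\|_q$ is finite, so by Theorem~\ref{thm:pairs} it
is at most $C_W\|Wf\|_p$.  Let $j\to\infty$ and use monotone
convergence.
\end{proof}

\begin{remark}
No density argument is needed to make sense of $Tf$.  The construction
of $W_0$, with the first term of $h$ omitted, shows that if
$\|Wg\|_p<\infty$, then $\|W_0g\|_{p_0}<\infty$ for some $W_0$ with
$W_0^s\in\A_{r_0,\B}$.  So an operator defined on all the weighted
spaces in the hypothesis is already defined on those in the conclusion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
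We argue in the same way, but bound $[V_0]_{r_0}$ in~\eqref{eqn:final}
by~\eqref{eqn:sharp}.  By the theorem of Isralowitz and Moen stated in
Remark~\ref{remark:examples}, we may take $K=C[V]_r^{r'}$ and
$K'=C[V^{-1}]_{r'}^{r}$.  Here and below $C$ depends only on $n$, $d$,
$r$ and $r_0$.  Since $rr'=r+r'$,
\[
 \frac r{r_0}+r'\Big(1-\frac r{r_0}\Big)=\frac{r'}{r_0'} .
\]
Thus $[V_0]_{r_0}\le C[V]_r^{r'/r_0'}$ if $r_0\ge r$.  By symmetry
and~\eqref{eqn:duality},
$[V_0]_{r_0}\le C[V^{-1}]_{r'}^{r/r_0}\le C[V]_r^{r/r_0}$ if $r_0<r$.
In each case the exponent equals $\max\{r/r_0,r'/r_0'\}$.
\end{proof}

\end{document}
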